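\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\renewcommand{\theenumi}{\roman{enumi}}
\numberwithin{equation}{section}

\title[The extraspecial group of order $p^5$]{The cohomology groups of the extraspecial $p$-group of order $p^5$ and exponent $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an odd prime $p$, let $P$ be the extraspecial group of order $p^5$ and exponent $p$. We determine the groups $H^d(P,\F_p)$ and $H^d(P,\Z)$ for all $d$ and all $p$, nilpotent classes included. The mod $p$ Poincar\'e series is given in closed form. The integral cohomology is elementary abelian, except for one cyclic summand of order $p^2$ or $p^3$ in each positive degree divisible by $2p$. We also determine the kernel of inflation from the central quotient of $P$. It consists of the classes that vanish on every isotropic subgroup, and it is strictly larger than the ideal generated by the extension class and its images under Steenrod operations.
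\end{abstract}

\maketitle

\section{Introduction}

Throughout, $p$ is an odd prime, $k=\F_p$, and $H^*(-)$ is cohomology with coefficients in $k$. Write $P_n$ for the extraspecial group of order $p^{2n+1}$ and exponent $p$. The mod $2$ cohomology of all extraspecial $2$-groups was found by Quillen \cite{Q}. For odd $p$, the integral and mod $p$ cohomology of $P_1$ are due to Lewis \cite{Lw} and Leary \cite{Le}. For $n\geq2$, most work has been done modulo nilpotent elements; see Tezuka--Yagita \cite{TY1}, the survey of Benson--Carlson \cite{BC}, Green--Leary \cite{GL}, Green--Minh \cite{GM} and Minh \cite{M}.

Our aim is to compute all the cohomology groups of $P=P_2$. Put $s=t^2$ and
\begin{gather*}
J_1=\frac1{1-s^{p-1}}\left(\Bigl(\frac{1-s^p}{1-s}\Bigr)^4-1\right),\qquad
J_2=\frac{(1-s^{p+1})(1-s^{p^2+1})}{(1-s)^4}-1-J_1,\\
\Sigma=1+s^p+s^{2p}+\dots+s^{p(p-2)},\\
\Phi=\frac{1-s^{p^2}}{1-s}+(1+t^{-1})\bigl((1+s\Sigma)J_1+(1+t^{1-2p})J_2\bigr),\\
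\Psi=(t+t^2)J_1+s+s^2\Sigma+s^{p^2-p+1}.
\end{gather*}
The main result (Theorem~\ref{main}) is that, for every odd prime $p$,
\begin{equation}\label{poin}
\sum_{d\geq0}\dim H^d(P)\,t^d=\frac{(1+t)(\Phi-t^{-1}\Psi)}{1-t^{2p^2}}
=1+4t+9t^2+20t^3+35t^4+\cdots .
\end{equation}
We go on to find the kernel of inflation to $P$ (Corollary~\ref{infl}) and the groups $H^d(P,\Z)$ (Theorem~\ref{integral}). The last result is an odd-primary counterpart, for this group, of the theorem of Harada and Kono \cite{HK} on extraspecial $2$-groups.

As in Leary's work \cite{Le}, we enlarge the center of $P$ to a circle, which gives a compact Lie group $G$. The spectral sequence of $G$ was studied by Tezuka and Yagita \cite{TY2}. Yagita \cite{Y} proved that the torsion of $H^*(BG,\Z)$ is killed by $p$, and that the Brown--Peterson cohomology of $P$ vanishes in odd degrees. These are the closest earlier results. Section~\ref{ss} overlaps with them, and we claim no priority for the additive form of the $E_\infty$-term. We derive it independently, from the commutative algebra of Section~\ref{kos}, because we need its module structure.

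The passage from $G$ to $P$ requires the exact rank of multiplication by a class $\omega$ of degree two. This cannot be read off from $E_\infty$, where some nonzero products are invisible. In Section~\ref{char} we find the image of the restriction from $G$ to its center, in integral cohomology, by means of Chern classes, transfers and a Segre variety. In Section~\ref{ideal} we use this, together with symplectic similitudes, to show that there is exactly one hidden product. Integral cohomology is treated in the last section.

We determine cohomology groups, not a presentation of the cohomology ring, and we do not settle the case $n\geq3$.

A class of the central quotient of $P$ and its inflations are denoted by the same letter. Poincar\'e series always use the cohomological degree, so a polynomial generator contributes $s$.

\section{Koszul complexes and Dickson invariants}\label{kos}

Let $Z$ be the center of $P$ and $E=P/Z$. Then
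$$
\Omega=H^*(E)=\Lambda[x_1,\dots,x_4]\otimes S,\qquad S=k[y_1,\dots,y_4],\qquad y_i=\beta x_i,
$$
and $P$ is classified by $\omega=x_1x_2+x_3x_4$. A superscript on $\Omega$, or on a subquotient of it, indicates the exterior degree. Let $\m=(y_1,\dots,y_4)$ and $\nu=x_1x_2x_3x_4$, so that $\omega^2=2\nu$. Define
\begin{align*}
\theta_j&=y_1^{p^j}x_2-y_2^{p^j}x_1+y_3^{p^j}x_4-y_4^{p^j}x_3,\\
z_j&=y_1^{p^j}y_2-y_2^{p^j}y_1+y_3^{p^j}y_4-y_4^{p^j}y_3 .
\end{align*}
Then $\theta_0=\beta\omega$, $\theta_{j+1}=\mathcal P^{p^j}\theta_j$, $z_j=\beta\theta_j$, and
\begin{equation}\label{pair}
\theta_0\theta_j\omega=-z_j\nu .
\end{equation}

The ring $R=S/(z_1)$ is a domain, since $z_1=0$ is a smooth projective surface. By Tezuka--Yagita \cite{TY1}, $z_1,z_2$ is a regular sequence, and $T=S/(z_1,z_2)$ embeds in $\prod_AS(A^*)$. Here and below, $A$ runs over the $(p+1)(p^2+1)$ isotropic planes of $E$.

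The coefficients of $\theta_0\theta_1$ generate the ideal $I=(y_i^py_j-y_iy_j^p)$ of $S$. This is the ideal of the union of the lines of $E$, and it contains every $z_j$. For $d>0$, the forms of polynomial degree $d$ modulo $I$ are the functions on $E$ spanned by the nonconstant monomials with all exponents less than $p$, of degree at most $d$ and congruent to $d$ modulo $p-1$. Hence $\m/I$ has Poincar\'e series $J_1$, and the ideal $IT$ of $T$ has Poincar\'e series $J_2$.

Multiplication by $\theta_0$ on $\Omega$ is the Koszul complex of $\m$, so its kernel is $\theta_0\Omega+k\nu$. Put $B=\Omega/(\theta_0)$. For $a\leq3$, the $S$-module $B^a$ is torsion-free, has depth $4-a$, and is locally free away from $\m$. The map $\alpha\mapsto\theta_0\alpha/\nu$ identifies $B^3$ with $\m$, and $B^4=k\nu$.

\begin{lem}\label{acyc}
Multiplication by $\theta_1$ gives an exact sequence
$$0\to B^0\to B^1\to B^2\to I\to0 .$$
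\end{lem}

\begin{proof}
The image of $B^2$ in $B^3=\m$ is $I$. At a prime not containing $\m$, the algebra $B$ is the exterior algebra of a free module of rank three, and the three coordinates of $\theta_1$ generate $I$. As $I$ has height three, the sequence is exact there. So its homology has finite length.

The acyclicity lemma \cite{PS} says that a complex $0\to M_r\to\dots\to M_0$ with $\operatorname{depth}M_i\geq i$, whose homology in positive positions has finite length, is exact in those positions. Apply it with $M_i=B^{3-i}$.
\end{proof}

Set
$$
N=\Omega/(\theta_0,z_1,\omega\theta_1),\qquad L=\ker(\theta_1\colon N\to N),\qquad K=L/\theta_1N .
$$

\begin{prop}\label{N}
\begin{enumerate}
\item $N^a$ is a torsion-free $R$-module for $a\leq3$. Moreover $N^3\cong\m R$ and $N^4=k\nu$.
\item $K$ is generated over $\Omega$ by $\omega$, and
$$K=K^2\oplus K^3\oplus K^4=(S/I)\omega\oplus\m/I\oplus k\nu .$$
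Its Poincar\'e series is $(t+t^2)J_1+s+s^2$.
\item $K$ is the $R$-torsion submodule of $N/\theta_1N$. Multiplication by $\theta_1$ identifies the quotient by $K$ with $\theta_1N$.
\end{enumerate}
\end{prop}

\begin{proof}
For $a\leq2$, the module $N^a=B^a/z_1B^a$ has positive depth and is locally free over $R$ away from $\m$. By \eqref{pair}, $N^3=\m/z_1S$. This proves (i).

Since $z_1$ acts injectively on each term of Lemma~\ref{acyc}, the sequence
$$0\to N^0\to N^1\to N^2\to I/z_1I\to0$$
is exact. The map $\theta_1\colon N^2\to N^3$ is its last map followed by $I/z_1I\to\m/z_1S$. The latter has cokernel $\m/I$. Its kernel is $z_1S/z_1I\cong S/I$, which by \eqref{pair} is generated by the image of $\omega$. Finally $\theta_1N^3=0$, and $\Omega^3+\Omega^4\subset\omega\Omega$. This proves (ii).

Part (iii) follows, since $I$ kills $K$ and $\theta_1N$ is torsion-free.
\end{proof}

Two further elements will be needed. As $z_2$ kills $K$, there is a $w\in\Omega^1$, of polynomial degree $p^2-p+1$, with $\theta_1w=z_2\omega$ in $N$. Multiplying by $\theta_0\theta_2$ and using \eqref{pair}, we get
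\begin{equation}\label{det}
\theta_0\theta_1\theta_2w\equiv\pm z_2^2\nu\pmod{z_1}.
\end{equation}
Let $q(a,b)=(a^{p^2}b-ab^{p^2})/(a^pb-ab^p)$ be the Dickson invariant of degree $p^2-p$, and put
$$
\xi=q(y_1,y_2)\,x_1x_2+q(y_3,y_4)\,x_3x_4 .
$$
Write $z_1=z'+z''$, where $z'$ involves $y_1,y_2$ and $z''$ involves $y_3,y_4$. Then
\begin{equation}\label{xi}
\theta_0\theta_1\xi=-\bigl(q(y_1,y_2)z''+q(y_3,y_4)z'\bigr)\nu\equiv z_2\nu\pmod{z_1}.
\end{equation}

\section{The spectral sequence of the circle extension}\label{ss}

Let $G=S^1\circ P$ be the central product in which $Z$ is identified with the $p$th roots of unity. The preimage in $G$ of an isotropic plane $A$ is isomorphic to $S^1\times A$. Let $\rho$ be the irreducible representation of $G$ of degree $p^2$ on which $S^1$ acts by scalar multiplication, and let $\zeta=c_{p^2}(\rho)$.

The Serre spectral sequence of $BS^1\to BG\to BE$ has $E_2=\Omega[u]$, with $u$ of degree two. We call $E_r^{*,2e}$ \emph{row $e$}. The differentials are $\Omega$-linear up to sign, and signs will be ignored. We use three facts.

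(a) \emph{Transgressions.} We have $d_3u=\theta_0$, and $u^p$ transgresses to $\theta_1$. By Kudo's theorem \cite{Ku}, the classes $\theta_0u^{p-1}$ and $\theta_1u^{p(p-1)}$ survive until they hit $z_1$ and $z_2$, respectively. The class $u^{p^2}$ is a permanent cycle, because it is the restriction of $\zeta$. So each page is the tensor product of $k[u^{p^2}]$ with the sum of its rows $e<p^2$, and we only consider those rows.

(b) \emph{The central circle.} Multiplication $S^1\times G\to G$ induces an operator $\partial$ on the spectral sequence. It commutes with the differentials and satisfies $\partial(\alpha u^e)=e\,\alpha u^{e-1}$.

(c) \emph{Similitudes.} Fix an integer $\lambda$ that is a primitive root modulo $p$. For a line $\ell\subset E$, choose a linear map $\phi$ of $E$, of order $p-1$, that fixes $\ell$ pointwise and multiplies the symplectic form by $\lambda$. It lifts to an endomorphism of $G$ that is the $\lambda$th power map on $S^1$. Thus $\phi^*$ multiplies $u$, $\omega$ and $\theta_0$ by $\lambda$, and $\nu$ by $\lambda^2$. An element $\alpha$ of $K^2$ or $K^3$ is given by some $g\in S/I$, as in Proposition~\ref{N}. Then $\phi^*(\alpha u^{pi})$ is given by $\lambda^{i+1}\phi^*g$, and $\phi^*g$ agrees with $g$ on $\ell$.

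\begin{thm}\label{Einf}
The nonzero rows $e<p^2$ of $E_\infty$ are as follows.
\begin{enumerate}
\item For $1\leq j\leq p-2$, row $pj$ is $Ku^{pj}$.
\item Row $e$ is $k\nu u^e$ if $e=p(p-1)$, or if $e<p^2-2$ and $e\not\equiv0,-1\pmod p$.
\item In row $0$, the ideal generated by $\omega$ is isomorphic to $K$. Multiplication by $\theta_1$ identifies the quotient by this ideal with
$$\Theta=\theta_1N/(z_2L+k\theta_1\theta_2).$$
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Step 1: the pages $r\leq2p+1$.} For $r\leq2p$ the class $u^p$ is a cycle, so it is enough to follow the rows $e<p$. On $E_4$, row $0$ is $B$, row $e$ is $k\nu u^e$ for $1\leq e\leq p-2$, and row $p-1$ is $(\theta_0\Omega+k\nu)u^{p-1}$.

For $1\leq e\leq p-2$, a differential on $\nu u^e$ has as its value an odd-degree class killed by $\m$. The lower rows contain no such class except $0$. The differentials $d_r$ with $4\leq r<2p-1$ vanish on row $p-1$: on $\theta_0u^{p-1}$ by (a), and on $\nu u^{p-1}$ by parity.

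Next, $d_{2p-1}(\theta_0\alpha u^{p-1})=z_1\alpha$. Since $\m\nu=\theta_0\Omega^3$ and $B^1\oplus B^3$ is torsion-free, $d_{2p-1}(\nu u^{p-1})$ must be the element $z_1$ of $B^3=\m$, which is $\omega\theta_1$. Thus $d_{2p-1}$ is injective on row $p-1$, with cokernel $N$.

Now apply $d_{2p+1}u^p=\theta_1$. The nonzero rows of $E_{2p+2}$ are
\begin{gather*}
N/\theta_1N,\qquad Ku^{pj}\quad(1\leq j\leq p-2),\qquad Lu^{p(p-1)},\\
k\nu u^e\quad(e\not\equiv0,-1\bmod p).
\end{gather*}
By Proposition~\ref{N}, no nonzero odd-degree class on this page is killed by $\m$.

\emph{Step 2: the pages $2p+2\leq r<r_0=2p(p-1)+1$.} We show by induction that $d_r=0$. The page is generated over $\Omega$ by $1$, the classes $\nu u^e$, the class $\theta_1u^{p(p-1)}$, and the classes $\omega u^{pj}$ with $1\leq j\leq p-1$. The classes $\nu u^e$ are cycles by the last sentence of Step 1, and $\theta_1u^{p(p-1)}$ is a cycle by (a).

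If $d_r(\omega u^{pj})\neq0$, it lies in $K^3u^{pi}$ for some $i$ with $0<j-i<p-1$. Indeed, for $j\leq p-2$ it is killed by $I$, and for $j=p-1$ it does not lie in row $0$. Let it be given by $g\in\m/I$. By (c), $\lambda^{j+1}g=\lambda^{i+1}g$ on every line. So $g$ vanishes on every line, and $g=0$.

\emph{Step 3: the page $r_0$.} The classes $\nu u^e$ are again cycles. It remains to consider the map $d\colon L\to N/\theta_1N$ given by $d_{r_0}$ on row $p(p-1)$. By (a),
\begin{equation}\label{kudo}
\theta_1\,d\alpha=\pm z_2\alpha
\end{equation}
for $\alpha\in\theta_1N$, with a sign depending on the exterior degree. Since $L/\theta_1N$ is a torsion module and $\theta_1N$ is torsion-free, \eqref{kudo} holds for all $\alpha\in L$. So $d$ has kernel $k\nu$, its image meets $K$ trivially, and the quotient of $N/\theta_1N$ by $K+dL$ is $\theta_1N/z_2L$.

\emph{Step 4: the remaining pages.} The only differentials still possible go from $\nu u^e$, with $p(p-1)<e\leq p^2-2$, to row $0$. Suppose $e<p^2-2$. Then $\nu u^{e+1}$ is a cycle for $d_{2e+1}$, because row $1$ has no odd-degree classes. Applying $\partial$ shows that $\nu u^e$ is a cycle too.

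The class $\theta_2$ does not lie in $K+dL$. If it did, it would for degree reasons be a multiple of $w$ modulo $(\theta_0,\theta_1,z_1)$, contrary to \eqref{det}. But $\theta_2=\mathcal P^p\mathcal P^1\theta_0$ inflates to zero. So $\nu u^{p^2-2}$ hits a nonzero multiple of $\theta_2$, and the theorem follows.
\end{proof}

We regard $\Theta$ as a quotient of $\Omega$, and grade it accordingly. Since it is the image of inflation modulo $\omega$, it maps by restriction to each $H^*(A)$.

\begin{prop}\label{Theta}
The kernel of $\Theta\to\prod_AH^*(A)$ is one-dimensional, spanned by $\xi$. Moreover
$$
\Theta^0=T,\qquad\Theta^1=\Omega^1/(z_1,\theta_0,\theta_1,\theta_2,w),\qquad\Theta^2/k\xi\cong IT ,
$$
and the Poincar\'e series of $\Theta$ is
$$
1+s^{p^2-p+1}+(1+t^{-1})\bigl(J_1+(1+t^{1-2p})J_2\bigr).
$$
\end{prop}

\begin{proof}
Since $L^1=\theta_1R$ and $L^3=\m R$, we have $\Theta^0=T$ and $\Theta^2=IR/z_2\m R$. Here $\alpha\in\Omega^2$ corresponds to $\theta_0\theta_1\alpha/\nu$. The kernel of $\Theta^2\to IT$ is spanned by $z_2$, that is, by $\xi$ (see \eqref{xi}). The restriction of $\xi$ to each $A$ is zero, since $\xi$ is killed by $\m$ in $\Theta$.

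Suppose that $\alpha\in\Omega^2$ vanishes on $A$. Restrict only the polynomial coefficients to $A$. Then $\alpha$, $\theta_0$ and $\theta_1$ all lie in the ideal generated by the two linear forms in the $x_i$ that vanish on $A$. So $\theta_0\theta_1\alpha/\nu$ vanishes on $A$. As $T$ embeds in $\prod_AS(A^*)$, the assertions about $\Theta^0$ and $\Theta^2$ follow.

Let $M=\Omega^1/(z_1,\theta_0,\theta_1,\theta_2,w)$, which maps onto $\Theta^1$. By \eqref{det}, $M$ is the cokernel of an injective map $R^4\to R^4$. So it is Cohen--Macaulay of dimension two, with Poincar\'e series
$$
t\,h\cdot(4-s-s^p-s^{p^2-p+1}-s^{p^2}),\qquad\text{where }h=\frac{1-s^{p+1}}{(1-s)^4}.
$$
Its multiplicity is $2(p+1)(p^2+1)$. Its image in $\prod_AH^*(A)$ has rank two on each of the $(p+1)(p^2+1)$ planes $A$, and so has the same multiplicity. The kernel therefore has dimension less than two, and must be zero. Hence $M=\Theta^1$, and it embeds in the product.

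To simplify the series, write $[p]=(1-s^p)/(1-s)$. Factoring the difference of squares
$$(1-s^{p-1})(1+s^{p-1}+J_1)=[p]^4-s^{2p-2}$$
gives
$$1+s^{p-1}+J_1=h\cdot(1+s^{p-1}-4s^p+s^{p+1}+s^{2p}).$$
With this identity, the series of $M$ becomes $t^{-1}\bigl(J_1+(1+s^{1-p})J_2\bigr)$. The series of $\Theta^0$ is $1+J_1+J_2$, and that of $\Theta^2$ is $t^{-2p}J_2+s^{p^2-p+1}$.
\end{proof}

\begin{cor}\label{PG}
The Poincar\'e series of $H^*(BG)$ is $\Phi/(1-t^{2p^2})$.
\end{cor}

\begin{proof}
Add the series of $\Theta$, of the $p-1$ copies of $K$, and of the rows in Theorem~\ref{Einf}(ii). The terms not involving $J_1$ or $J_2$ are the powers $s^e$ with $0\leq e<p^2$, each occurring once.
\end{proof}

\section{Characteristic classes and transfers}\label{char}

The character $\chi\colon G\to S^1$, $g\mapsto g^p$, has kernel $P$. Its Chern class $\tilde\omega$ restricts to $pu$ on the center, and is the Euler class of the circle bundle $BP\to BG$. By the Gysin sequence, the reduction of $\tilde\omega$ spans the kernel of $H^2(BG)\to H^2(P)$. So it is a nonzero multiple of $\omega$.

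Let $\sigma(e)$ be the $p$-adic valuation of the index of the image of
$$H^{2e}(BG,\Z)\to H^{2e}(BS^1,\Z)=\Z u^e .$$

\begin{prop}\label{sigma}
We have
$$
\sigma(e)=\begin{cases}
0&\text{if }p^2\mid e,\\
1&\text{if }p\mid e\text{ and }p^2\nmid e,\\
1&\text{if }e\equiv pj+1\pmod{p^2}\text{ with }0\leq j\leq p-2,\\
2&\text{otherwise.}
\end{cases}
$$
\end{prop}

\begin{proof}
We begin with the upper bounds. Multiplication by $\zeta$ reduces us to $e<p^2$. The transfer of $u^e$ from $S^1\times A$ restricts to $p^2u^e$. For $0<j<p$, the class $c_{pj}(\rho)$ restricts to $\binom{p^2}{pj}u^{pj}$, and this coefficient has valuation one.

For $e=pj+1$ we use a Segre embedding, as Karpenko \cite{Ka} does for Severi--Brauer varieties. The decomposition $P=P_1\circ P_1$ gives $\rho=\rho'\otimes\rho''$. The subvariety $\mathbb P(\rho')\times\mathbb P(\rho'')$ of $\mathbb P(\rho)$ is $E$-invariant. It has codimension $(p-1)^2=p(p-2)+1$, and its degree $\binom{2p-2}{p-1}$ has valuation one. In degrees below $2p^2-1$ we have $H^*_E(\mathbb P(\rho),\Z)=H^*(BG,\Z)$. So the equivariant class of this subvariety shows that $\sigma(p(p-2)+1)\leq1$.

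Pulling back along $BS^1\times BG\to BG$ and taking the coefficient of $u^p$ defines an operator on $H^*(BG,\Z)$. On the center it sends $u^e$ to $\binom epu^{e-p}$. As $\binom{pj+1}p\equiv j\pmod p$, we obtain $\sigma(pj+1)\leq1$ for $0\leq j\leq p-2$.

We turn to the lower bounds. If $\sigma(e)=0$, then $u^e$ is a permanent cycle, so $p^2\mid e$ by Theorem~\ref{Einf}. Now suppose that $p\nmid e$ and that an integral class $b$ restricts to $cpu^e$ with $p\nmid c$. Rationally, $b=cp^{1-e}\tilde\omega^e$.

Pull back $BG\to BE$ along the map $B\Z^4\to BE$ given by reduction modulo $p$. The fibration is principal and is classified by a torsion class, so the pullback is $B\Z^4\times BS^1$. There $\tilde\omega$ becomes $pu+\omega'$, where $\omega'\in H^2(B\Z^4,\Z)$ is nonzero modulo $p$. Hence $b$ becomes
$$
cpu^e+ce\,\omega'u^{e-1}+(\text{a term in }H^4(B\Z^4,\Z)u^{e-2}).
$$
So the reduction of $b$ has Serre filtration exactly two, and $E_\infty^{2,2e-2}\neq0$. By Theorem~\ref{Einf}, $e-1\equiv pj\pmod{p^2}$ with $0\leq j\leq p-2$.
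\end{proof}

\section{The ideal generated by $\omega$}\label{ideal}

Let $F_e\subset H^*(BG)$ be the span of the classes of degree $d$ and Serre filtration at least $d-2e$, for all $d$. This is an $\Omega$-submodule, and $F_e/F_{e-1}$ is row $e$ of $E_\infty$. Put $H=F_{p^2-1}$. Then $H^*(BG)=H\otimes k[\zeta]$ as an $\Omega$-module, and $\omega F_0=K$.

\begin{thm}\label{omega}
The Poincar\'e series of $\omega H$ is $\Psi$. More precisely, $\omega H/K$ has a basis consisting of $\xi$ and of classes with leading terms $\nu u^{pj}$, for $1\leq j\leq p-2$.
\end{thm}

We first prove a weaker statement.

\begin{lem}\label{finite}
The $S$-module $\omega H/K$ has finite length.
\end{lem}

\begin{proof}
Let $\n\subset H/K$ be the kernel of restriction to all the subgroups $S^1\times A$. It contains $\omega H/K$. By Theorem~\ref{Einf} and Proposition~\ref{Theta}, $\n$ has a filtration whose quotients are contained in $k\xi$, in the rows $Ku^{pi}$, or in the rows $k\nu u^e$. So it is supported on the lines of $E$.

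Fix a line $\ell$, and take $\phi$ as in (c). Choose a $\phi$-invariant form $f\in\m$ that vanishes on every line except $\ell$, and is nonzero on $\ell$. Such a form is obtained by taking any form with these zeros and multiplying its translates under $\phi$. It suffices to show that a power of $f$ kills $\omega H/K$.

For $1\leq j\leq p-2$, choose $\gamma_j\in F_{pj}$ with leading term $\omega u^{pj}$, lying in the generalized eigenspace of $\phi^*$ for $\lambda^{j+1}$. Once $f$ is inverted, $H$ is generated over $\Omega$ by $1$ and the $\gamma_j$. So we need only treat the classes $\omega\gamma_j$.

Suppose that no power of $f$ kills $\omega\gamma_j$ in $H/K$. For large $r$, the leading term of $f^r\omega\gamma_j\in\n$ lies in a fixed row and is not killed by any power of $f$. It is therefore $g\omega u^{pi}$, where $1\leq i\leq j$ and $g\in S/I$ is nonzero on $\ell$. Now $f^r\omega\gamma_j$ is a generalized eigenvector for $\lambda^{j+2}$, so (c) gives $\lambda^{i+1}=\lambda^{j+2}$ in $k$. This is impossible, since $0<j+1-i<p-1$.
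\end{proof}

\begin{proof}[Proof of Theorem~\ref{omega}]
By Lemma~\ref{finite}, the leading term of a nonzero homogeneous element of $\omega H/K$ is killed by a power of $\m$. So it is a multiple of $\xi$ or of some $\nu u^e$ with $e>0$. The terms $\nu u^{pj}$ with $1\leq j\leq p-2$ do occur, since $\omega\gamma_j$ has leading term $2\nu u^{pj}$.

Suppose that $\omega\alpha$ has leading term $\nu u^e$, with $e$ as in Theorem~\ref{Einf}(ii). Then $\alpha$ has degree $2e+2$ and Serre filtration at most two. But $E_\infty^{0,2e+2}=E_\infty^{2,2e}=0$ for these $e$. So these terms do not occur.

It remains to show that $\xi$ occurs. Put $e=p^2-p+1$ and $c=c_{p(p-1)}(\rho)$. On the center, $\tilde\omega c$ restricts to a multiple of $u^e$ whose coefficient has valuation two. As $\sigma(e)=2$, the class $\tilde\omega c$ is not the sum of a torsion class and a multiple of $p$. Hence $\omega c$ is not in the image of $\beta$.

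On the other hand, every element of $K$ of degree $2e$ is $g\omega$ with $g\in\m$. Writing $g=\beta\alpha$ with $\alpha\in\Omega^1$, we get $g\omega=\beta(\alpha\omega)$, because $\beta\omega=0$ in $H^*(BG)$. So $\omega c$ is nonzero in $\omega H/K$. Its degree $2e$ is not of the form $2pj+4$, so it is a nonzero multiple of $\xi$ modulo $K$.

Adding the series of $K$, given in Proposition~\ref{N}, we obtain $\Psi$.
\end{proof}

The product $\omega\,c_{p(p-1)}(\rho)$ is the hidden product mentioned in the introduction.

\begin{thm}\label{main}
For every odd prime $p$, the Poincar\'e series of $H^*(P)$ is
$$\frac{(1+t)(\Phi-t^{-1}\Psi)}{1-t^{2p^2}}.$$
\end{thm}

\begin{proof}
The Gysin sequence of $BP\to BG$ gives an exact sequence
\begin{equation}\label{gysin}
0\to H^*(BG)/(\omega)\to H^*(P)\to\operatorname{Ann}(\omega)\to0,
\end{equation}
in which the last map lowers degree by one. By Corollary~\ref{PG} and Theorem~\ref{omega}, the outer terms have series $\Phi-\Psi$ and $\Phi-t^{-2}\Psi$, each divided by $1-t^{2p^2}$. Finally,
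$$(\Phi-\Psi)+t(\Phi-t^{-2}\Psi)=(1+t)(\Phi-t^{-1}\Psi).\qedhere$$
\end{proof}

\begin{cor}\label{infl}
A class of $H^*(E)$ inflates to zero in $H^*(P)$ if and only if it vanishes on every isotropic plane. The kernel of inflation is the ideal
$$(\omega,\ \theta_0,\ \theta_1,\ \theta_2,\ z_1,\ z_2,\ \xi,\ \beta\xi).$$
The class $\xi$ does not lie in the ideal generated by $\omega$ and its images under Steenrod operations.
\end{cor}

\begin{proof}
By \eqref{gysin} and Theorem~\ref{omega}, the image of inflation is $\Theta/k\xi$. So Proposition~\ref{Theta} gives the first assertion. It also gives the second, with $w$ in place of $\beta\xi$.

The class $\beta\xi$ lies in the kernel and has the same exterior and polynomial degrees as $w$. So it is a scalar multiple of $w$ modulo $(\theta_0,\theta_1,z_1)$. The $S$-linear map $\Omega^1\to S$ with $x_i\mapsto y_i^p$ sends $\theta_0$, $\theta_1$ and $\beta\xi$ to $-z_1$, $0$ and $-z_2$. Hence the scalar is nonzero.

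The ideal in the last assertion is generated by $\omega$, the $\theta_j$ and the $z_j$. In polynomial degree $p^2-p$ it coincides with $(\omega,\theta_0,\theta_1,z_1)$. This does not contain $\xi$, by \eqref{pair} and \eqref{xi}.
\end{proof}

\section{Integral cohomology}

We use Yagita's theorem \cite[Theorem 1.1]{Y} that every torsion element of $H^*(BG,\Z)$ is killed by $p$. In this section, integral cohomology is localized at $p$.

\begin{thm}\label{integral}
Let $\Pi$ be the series \eqref{poin}, and define integers $r_d$ by
$$\sum_{d>0}r_dt^d=\frac{t(\Pi-1)}{1+t}.$$
For $d>0$,
$$
H^d(P,\Z)\cong\begin{cases}
(\Z/p)^{r_d}&\text{if }2p\nmid d,\\
(\Z/p)^{r_d-1}\oplus\Z/p^2&\text{if }2p\mid d\text{ and }2p^2\nmid d,\\
(\Z/p)^{r_d-1}\oplus\Z/p^3&\text{if }2p^2\mid d.
\end{cases}
$$
\end{thm}

\begin{proof}
By the universal coefficient theorem, $H^d(P,\Z)$ has $r_d$ cyclic summands. We must find those of order greater than $p$, which we call \emph{large}. Write $h(X)$ for the homology of $\beta$ on $X$, and put $H^*=H^*(BG)$.

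Let $b_e$ generate $H^{2e}(BG,\Z)$ modulo torsion. By Yagita's theorem, the reductions of the $b_e$ form a basis of $h(H^*)$. After scaling the $b_e$ by units,
$$
\tilde\omega b_{e-1}=p^{m(e)}b_e+\tau_e,\qquad m(e)=1+\sigma(e-1)-\sigma(e),
$$
with $\tau_e$ torsion. Proposition~\ref{sigma} gives the values of $m(e)$:
\begin{itemize}
\item $m(e)=3$ if $p^2\mid e$, and $m(e)=2$ for the other multiples of $p$;
\item $m(e)=0$ if $e$ is congruent modulo $p^2$ to $1$, to $p^2-p+1$, or to $pj+2$ with $0\leq j\leq p-2$;
\item $m(e)=1$ otherwise.
\end{itemize}

The map $\beta\colon K^3\to\m\omega$ is onto, and so is bijective by a comparison of series. Hence $h(K)$ has basis $\omega,\nu$. By Theorem~\ref{omega}, the quotient $\omega H^*/K[\zeta]$ is concentrated in even degrees, and the series of $h(\omega H^*)$ is
$$(s+s^2\Sigma+s^{p^2-p+1})/(1-s^{p^2}).$$
Thus $h(\omega H^*)$ is one-dimensional in the degrees $2e$ with $m(e)=0$, and is zero in all other degrees.

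In those degrees the composite $h(H^*)\to h(\omega H^*)\to h(H^*)$ is an isomorphism. So the first map is surjective and the second is injective. It follows that $h(\operatorname{Ann}(\omega))$ and $h(H^*/\omega H^*)$ are concentrated in even degrees. By \eqref{gysin}, the part of $h(H^*(P))$ in degree $2e$ is spanned by the reduction of $b_e|_P$, and it is zero if $m(e)=0$.

A large summand of $H^{2e+1}(P,\Z)$ would give a class of $h(H^*(P))$ in degree $2e$ that is not represented by the reduction of an integral class. So there is no such summand. For $e>0$, the group $H^{2e}(P,\Z)$ has at most one large summand, and none if $m(e)=0$. If there is one, then $b_e|_P$ has a unit coordinate in it, and so has the same order as that summand.

It remains to show that $b_e|_P$ has order $p^{m(e)}$ when $m(e)>0$. In that case the reduction of $\tau_e$ is a $\beta$-cycle of $\omega H^*$, in a degree where $h(\omega H^*)=0$. So it has the form $\omega\,\beta\alpha$. Reduction modulo $p$ is injective on torsion, by Yagita's theorem. Hence $\tau_e$ is $\tilde\omega$ times a torsion class, and after changing $b_{e-1}$ by that class we have
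$$\tilde\omega b_{e-1}=p^{m(e)}b_e .$$
Therefore $b_e$ has order exactly $p^{m(e)}$ in $H^{2e}(BG,\Z)/\tilde\omega H^{2e-2}(BG,\Z)$. By the integral Gysin sequence, this group embeds in $H^{2e}(P,\Z)$.
\end{proof}

\end{document}
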